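\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\proof}{\noindent\emph{Proof.}\ \ }
\newcommand{\qed}{~~$\Box$}

\title{A short proof for the recognition of\\ permuted Demidenko matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
The travelling salesman problem can be solved in polynomial time if its distance
matrix satisfies the Demidenko conditions. \c{C}ela, Deineko and Woeginger proved
that $O(n^4)$ time suffices to decide whether $n$ cities can be renumbered so that
these conditions hold, and to find such a numbering. We give a short proof of their
theorem. For each choice of the first and the last city we write down one explicit
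matrix. If a suitable numbering with these two ends exists, then every numbering
that makes this matrix Anti-Robinson is suitable. The resulting algorithm makes one
call to an Anti-Robinson recognition routine per pair of cities and involves no
recursion of its own.

\medskip\noindent{\bf Keywords.}
Travelling salesman problem, recognition problem, permuted Demidenko matrices,
Anti-Robinson matrices.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many hard optimization problems over permutations become easy when their
coefficient matrix satisfies suitable linear inequalities. The standard example is
the travelling salesman problem (TSP), whose tractable cases are surveyed in
\cite{DKTW,GLS}. Demidenko~\cite{Demi} identified a class of distance matrices on
which the TSP can be solved in $O(n^2)$ time, and the path version of the TSP is
polynomially solvable on this class as well~\cite{CDWpath}.

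The optimal tour length does not depend on how the cities are numbered, but
membership in Demidenko's class does. One is therefore led to the following problem.

\begin{center}
\fbox{\begin{minipage}{11.5cm}
\textbf{Problem:} {\sc Demidenko Recognition}\\[1ex]
\textbf{Instance:} A real symmetric $n\times n$ matrix $C$.\\[1ex]
\textbf{Task:} Find a simultaneous permutation of the rows and columns that turns
$C$ into a Demidenko matrix, or report that there is none.
\end{minipage}}
\end{center}

Efficient algorithms were first found for subclasses, among them the Supnick
matrices~\cite{DRW96}, the Kalmanson matrices~\cite{DRW98} and the Anti-Robinson
matrices~\cite{CCNP,MR,PF}, and for Euclidean instances~\cite{DVRW}. The general
problem was settled by \c{C}ela, Deineko and Woeginger~\cite{CDW} with an $O(n^4)$
algorithm. They try all choices of the first index $p$ and the last index $q$, and
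fill in the remaining positions block by block. Their recursive procedure
distinguishes three cases and orders the blocks with the Anti-Robinson algorithm of
Pr\'ea and Fortin~\cite{PF}. Its correctness rests on four lemmas, the longest of
which uses an exchange argument to show that the order chosen within a block does
not obstruct the later steps.

We prove the same theorem without the recursion and the exchange argument. All
blocks are encoded in a single matrix, and one lemma relates the Anti-Robinson
permutations of this matrix to the Demidenko permutations of $C$. The key point is
that one side of a Demidenko inequality in an Anti-Robinson matrix is the sum of the
two middle values of a $2\times2$ submatrix. This sum does not depend on how the
two rows and the two columns are ordered.

Several ingredients come from \cite{CDW}: trying all pairs $p,q$, making row $p$
constant, comparing indices $x$ by $c_{px}-c_{qx}$, forcing positions by a large
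constant, and testing the final candidate. Making a row constant is, up to sign,
the Farris transform, which also links Kalmanson matrices to Robinson
matrices~\cite{CF,KHP}. What is new is the matrix (\ref{eq:A}) and the argument
with the middle values. As in \cite{CDW}, we use the algorithm of~\cite{PF} as a
subroutine. Everything else is proved here.

\smallskip\noindent{\bf Organization of the paper.}
Section~\ref{sec:defi} introduces the two matrix classes. Section~\ref{sec:rel}
contains the auxiliary matrix and the lemma. The algorithm and the theorem follow in
Section~\ref{sec:algo}, and Section~\ref{sec:summary} sums up.

\section{Definitions and notations}\label{sec:defi}

All matrices are real and symmetric, with index set $I=\{1,\ldots,n\}$. Diagonal
entries play no role in the conditions below. Running times count arithmetic
operations and comparisons. We view a permutation $\pi$ as the list
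$\pi(1),\ldots,\pi(n)$ and write $x\prec_\pi y$ if $x$ is listed before $y$. The
indices $\pi(1)$ and $\pi(n)$ are the \emph{ends} of $\pi$. For a matrix $C=(c_{xy})$
and distinct indices $i,j,k,l$ we set
\[ \Delta_C(i,j,k,l):=c_{ik}+c_{jl}-c_{ij}-c_{kl}\,. \]

\begin{definition}
A permutation $\pi$ is a \emph{Demidenko permutation} for $C$ if
\begin{equation}\label{eq:demi}
\Delta_C(i,j,k,l)\ge0 \qquad\mbox{whenever } i\prec_\pi j\prec_\pi k\prec_\pi l\,.
\end{equation}
We call $C$ a \emph{permuted Demidenko matrix} if it has such a permutation, and a
\emph{Demidenko matrix} if the identity is one.
\end{definition}

A given permutation can be tested in $O(n^2)$ time, as noted in \cite{CDW}. To see
this, renumber so that it is the identity. For $i<j<k<l$ we have the telescoping sum
$\Delta_C(i,j,k,l)=\sum_{t=j}^{k-1}\Delta_C(i,t,t+1,l)$. Hence (\ref{eq:demi}) is
equivalent to
\begin{equation}\label{eq:test}
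\min_{i<t}\,(c_{i,t+1}-c_{it})+\min_{l>t+1}(c_{tl}-c_{t+1,l})\ge0
\qquad\mbox{for } t=2,\ldots,n-2\,,
\end{equation}
and each value of $t$ takes $O(n)$ time.

\begin{definition}
A permutation $\pi$ is an \emph{Anti-Robinson permutation} for $A=(a_{xy})$ if
\begin{equation}\label{eq:rob}
a_{xy}\le a_{xz}\ \mbox{ and }\ a_{yz}\le a_{xz}
\qquad\mbox{whenever } x\prec_\pi y\prec_\pi z\,.
\end{equation}
We call $A$ an \emph{Anti-Robinson matrix} if the identity is such a permutation.
\end{definition}

Both (\ref{eq:demi}) and (\ref{eq:rob}) are preserved when $\pi$ is reversed.

\section{From Demidenko permutations to Anti-Robinson permutations}\label{sec:rel}

We start with the property of the middle values.

\begin{observation}\label{obs:middle}
Let $\pi$ be an Anti-Robinson permutation for $A$, and let
$i\prec_\pi j\prec_\pi k\prec_\pi l$. Then $\Delta_A(i,j,k,l)$ is non-negative, and its
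value is determined by $A$ and the unordered pairs $\{i,j\}$ and $\{k,l\}$.
\end{observation}
\proof
By (\ref{eq:rob}) we have $a_{ij}\le a_{ik}$ and $a_{kl}\le a_{jl}$, so
$\Delta_A(i,j,k,l)\ge0$. Also $a_{jk}\le a_{ik}\le a_{il}$ and
$a_{jk}\le a_{jl}\le a_{il}$. Thus $a_{ik}+a_{jl}$ is the sum of the two middle values
among the four entries in rows $\{i,j\}$ and columns $\{k,l\}$. This sum depends
only on the two pairs, and so does $a_{ij}+a_{kl}$.
\qed

\medskip
Now let $C$ be given, with $n\ge4$, and assume without loss of generality that its
diagonal is zero. Fix indices $p\ne q$ and call all other indices \emph{inner}.
Define $B=(b_{xy})$ by
\[ b_{xy}:=c_{xy}-c_{px}-c_{py}\,. \]
Row $p$ of $B$ is zero. Moreover $\Delta_B=\Delta_C$, since each of the four indices
occurs once in a positive and once in a negative term of $\Delta$.

Assign \emph{levels} to the indices by $\lambda(p):=0$, $\lambda(q):=n-1$ and
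\[ \lambda(x):=|\{\,y \mbox{ inner}: b_{yq}\ge b_{xq}\,\}| \qquad\mbox{for inner } x\,. \]
The inner indices are thereby ranked by decreasing $b_{xq}$, on levels between $1$
and $n-2$. Two distinct indices $x,y$ share a level exactly if both are inner and
$b_{xq}=b_{yq}$. The auxiliary matrix $A=A(p,q)$ has the entries
\begin{equation}\label{eq:A}
a_{xy}:=b_{xy}+M\,|\lambda(x)-\lambda(y)|\,,
\qquad\mbox{where } M:=1+2\max_{u,v}|b_{uv}|\,.
\end{equation}
By the choice of $M$, a larger difference of levels always gives a strictly larger
entry of $A$.

\begin{lemma}\label{lem:main}
Suppose that $C$ has a Demidenko permutation $\tau$ with $\tau(1)=p$ and $\tau(n)=q$,
and let $A=A(p,q)$. Then:
\begin{itemize}
\item[(i)] $\tau$ is an Anti-Robinson permutation for $A$.
\item[(ii)] Every Anti-Robinson permutation $\sigma$ for $A$ is a Demidenko
permutation for $C$, with ends $p$ and $q$.
\end{itemize}
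\end{lemma}

\noindent\emph{Proof of (i).}\ \
For inner indices $x\prec_\tau y$ we have $b_{xq}-b_{yq}=\Delta_B(p,x,y,q)\ge0$. So the
levels do not decrease along $\tau$.

Let $x\prec_\tau y\prec_\tau z$. If $\lambda(y)<\lambda(z)$, then $a_{xy}<a_{xz}$ by the
choice of $M$. Otherwise $y$ and $z$ are inner with $b_{yq}=b_{zq}$, and
\[ a_{xz}-a_{xy}=b_{xz}-b_{xy}=\Delta_B(x,y,z,q)\ge0\,. \]
Likewise, if $\lambda(x)<\lambda(y)$, then $a_{yz}<a_{xz}$. Otherwise $x$ and $y$ are
inner, and since row $p$ of $B$ is zero,
\[ a_{xz}-a_{yz}=b_{xz}-b_{yz}=\Delta_B(p,x,y,z)\ge0\,. \]
This proves (\ref{eq:rob}).

\medskip\noindent\emph{Proof of (ii).}\ \
By (\ref{eq:rob}), the entry joining the two ends of $\sigma$ is a largest
off-diagonal entry of $A$. The only pair with the largest difference of levels is
$\{p,q\}$, so the ends of $\sigma$ are $p$ and $q$. Reversing $\sigma$ if necessary,
assume $\sigma(1)=p$. As $a_{px}=M\lambda(x)$, condition (\ref{eq:rob}) shows that
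the levels do not decrease along $\sigma$.

For any distinct indices with $\lambda(i)\le\lambda(j)\le\lambda(k)\le\lambda(l)$,
substituting (\ref{eq:A}) gives
\begin{equation}\label{eq:key}
\Delta_C(i,j,k,l)=\Delta_A(i,j,k,l)-2M\,\bigl(\lambda(k)-\lambda(j)\bigr)\,.
\end{equation}
Now let $i\prec_\sigma j\prec_\sigma k\prec_\sigma l$. If $\lambda(j)=\lambda(k)$, then
$\Delta_C(i,j,k,l)\ge0$ by (\ref{eq:key}) and Observation~\ref{obs:middle}.

If $\lambda(j)<\lambda(k)$, then $\tau$ also lists $i$ and $j$ before $k$ and $l$, because
the levels do not decrease along $\tau$. Write the four indices as
$i'\prec_\tau j'\prec_\tau k'\prec_\tau l'$, so that $\{i',j'\}=\{i,j\}$ and
$\{k',l'\}=\{k,l\}$. Both quadruples are sorted by level, so
$\lambda(j')=\lambda(j)$ and $\lambda(k')=\lambda(k)$. By (i),
Observation~\ref{obs:middle} applies to $\tau$ as well as to $\sigma$, and it gives
$\Delta_A(i,j,k,l)=\Delta_A(i',j',k',l')$. Hence (\ref{eq:key}) yields
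\[ \Delta_C(i,j,k,l)=\Delta_C(i',j',k',l')\ge0\,, \]
where the inequality holds because $\tau$ is a Demidenko permutation.
\qed

\section{The recognition algorithm}\label{sec:algo}

We use the following result of Pr\'ea and Fortin~\cite{PF}. A second algorithm with
the same running time is given in \cite{CCNP}.

\begin{quote}
\emph{Given a symmetric non-negative $n\times n$ matrix with zero diagonal, one can
find an Anti-Robinson permutation for it, or decide that none exists, in $O(n^2)$
time.}
\end{quote}

\noindent
The result applies to every symmetric matrix, since (\ref{eq:rob}) is unaffected by
adding a constant to all entries and then setting the diagonal to zero.

For $n\le3$ every permutation is a Demidenko permutation. For $n\ge4$ we run
Algorithm~\ref{alg:rec}.

\begin{algorithm}[ht]
\caption{Recognition of a permuted Demidenko matrix $C$}\label{alg:rec}
\begin{algorithmic}[1]
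\For{all pairs $p<q$ in $I$}
  \State Compute $A(p,q)$ by (\ref{eq:A}).\label{line:build}
  \State Search for an Anti-Robinson permutation $\sigma$ for $A(p,q)$.\label{line:rob}
  \If{$\sigma$ is found and is a Demidenko permutation for $C$}\label{line:test}
    \State \Return $\sigma$
  \EndIf
\EndFor
\State \Return ``no Demidenko permutation exists''
\end{algorithmic}
\end{algorithm}

\noindent{\bf Correctness.}
Any permutation returned has passed the test in line~\ref{line:test}. Conversely,
suppose that $C$ has a Demidenko permutation $\tau$. After a reversal we may assume
$\tau(1)<\tau(n)$. Unless the algorithm has already returned a permutation, it reaches
the pair $p=\tau(1)$, $q=\tau(n)$. For this pair, line~\ref{line:rob} finds some $\sigma$
by Lemma~\ref{lem:main}(i), and $\sigma$ passes the test by Lemma~\ref{lem:main}(ii).

\smallskip\noindent{\bf Running time.}
There are fewer than $n^2$ pairs. For each of them, line~\ref{line:build} takes
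$O(n^2)$ time directly from the definitions, line~\ref{line:rob} takes $O(n^2)$ time
by \cite{PF}, and line~\ref{line:test} takes $O(n^2)$ time by (\ref{eq:test}).

\smallskip
We have thus proved the main result of \cite{CDW}.

\begin{theorem}
One can decide in $O(n^4)$ time whether a symmetric $n\times n$ matrix is a permuted
Demidenko matrix and, if it is, compute a Demidenko permutation for it within the
same time.
\end{theorem}

\section{Summary}\label{sec:summary}

The $O(n^4)$ recognition of permuted Demidenko matrices follows from one lemma about
the explicit matrices $A(p,q)$, together with the recognition of permuted
Anti-Robinson matrices. The lemma also describes all solutions. The set of Demidenko
permutations for $C$ with ends $p$ and $q$ is either empty or equal to the set of
Anti-Robinson permutations for $A(p,q)$, and a single test tells which is the case.

For prescribed ends the method takes $O(n^2)$ time, which is linear in the size of
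the input. The remaining factor $n^2$ is due only to the search for the two ends. We
do not know whether this search can be shortened.

\end{document}
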